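\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\ini}{\operatorname{in}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\msF}{\mathsf{F}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}
\newcommand{\msr}{\mathsf{r}}
\newcommand{\ratmap}{\dashrightarrow}

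\title[Birational solidity of $X_{12,14}$]{A short proof of the birational
solidity of $X_{12,14} \subset \mbP(1,2,3,4,7,11)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J45, 14E08}
\keywords{Fano variety; Birational solidity; Inversion of adjunction}

\begin{document}

\begin{abstract}
Okada proved that the birational class of a quasismooth complete intersection
of type $(12,14)$ in $\mbP(1,2,3,4,7,11)$ contains exactly two Mori fiber
spaces. We deduce this directly from the Noether--Fano inequality, without
classifying divisorial contractions or constructing Sarkisov links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction} \label{sec:intro}

We work over $\mbC$, and Fano varieties are understood to be
$\mbQ$-factorial and terminal. A Fano variety of Picard number $1$ is
\textit{birationally rigid} if it is the only Mori fiber space in its
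birational class. It is \textit{birationally solid} \cite{AO} if every Mori
fiber space in that class has a point as its base. Either property rules out
rationality.

Both properties are understood for quasismooth Fano $3$-fold weighted
hypersurfaces: those of index $1$ are rigid \cite{IM, CPR, CP}, and the solid
ones of higher index are determined in \cite{OkSolid}. In codimension $2$ and
index at least $2$, Duarte Guerreiro \cite{DG23} showed that rigidity always
fails, and conjectured solidity for $22$ of the $40$ families. Okada
\cite{Ok25} settled the first case of this conjecture; see also the survey
\cite{DGO}. The purpose of this paper is to give a simpler proof of his
theorem.

\begin{Thm}[{\cite[Theorem~1.1]{Ok25}}] \label{mainthm}
Every quasismooth Fano $3$-fold weighted complete intersection
$X = X_{12,14} \subset \mbP(1,2,3,4,7,11)$ is birational to a Fano $3$-fold
hypersurface $\hat{X} = \hat{X}_7 \subset \mbP(1,1,1,2,3)$ with a terminal
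point of type $cE_6$. Any Mori fiber space birational to $X$ is isomorphic to
$X$ or to $\hat{X}$. In particular, $X$ is birationally solid and irrational.
\end{Thm}

The proof in \cite{Ok25} classifies the elementary links from both models.
For $X$ it quotes \cite{DG23}. On $\hat{X}$ the difficulty is the $cE_6$ point
$\msq$. This point is the center of a link, so it cannot be excluded by a
multiplicity bound such as the recent one of Chang--Chen--Okada \cite{CCO}.
Okada counts the divisors of discrepancy $1$ over $\msq$, rules out
extractions of higher discrepancy by the results of \cite[\S 3]{OkSolid} on
divisorial contractions to $cE$ points, and runs a $2$-ray game for the
remaining candidates.

We instead bound the order of a linear system along all divisors over $\msq$
at once. The main step is Lemma~\ref{lem:cA2}. We multiply the equation of a
member of the system by an explicit auxiliary function, chosen so that the
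product degenerates to a monomial on a toric variety. Inversion of adjunction
then gives the required inequality. The same device reproves the lemma of
Kawamata that we need at quotient points. Beyond basic facts on singularities
and weighted projective spaces, we use only the standard results collected in
Theorem~\ref{thm:standard}, and every exclusion on $X$ and $\hat{X}$ is proved
here. We do not recover the description of the elementary links in
\cite{DG23, Ok25}, which the theorem does not require.

The explicit geometry is not new. The map $X \ratmap \hat{X}$ and the weighted
blowup of $\msq$ are due to \cite{DG23}. The form of the equations, the
involution $\chi$, the presentation of the $cA/2$ point $\msr$, and the
divisors over $\msr$ that appear in \S\ref{sec:atq} are found in \cite{Ok25}.
Bounding log canonical thresholds by passing to initial forms is a classical
idea, see \cite[\S 8]{Kol97} and \cite{dFEM}. Away from $\msq$ we follow the
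methods of \cite{Cor00, CPR, CP}.

The paper is arranged as follows. The local lemmas are in \S\ref{sec:prelim},
and the two models are described in \S\ref{sec:models}. We exclude centers on
$X$ in \S\ref{sec:exclX} and on $\hat{X}$ in \S\ref{sec:exclhatX}. The theorem
is deduced in \S\ref{sec:proof}.

\section{Preliminaries} \label{sec:prelim}

For a coordinate $x$ of a weighted projective space, $\msp_x$ is the point
where all other coordinates vanish. The discrepancy of a divisor $G$ over a
variety $V$ is written $a_V(G)$.

\subsection{Non-canonical centers}

Let $\mcM$ be a $\mbQ$-Cartier linear system, or a single effective
$\mbQ$-Cartier divisor, on a normal $\mbQ$-Gorenstein $3$-fold $V$, and let
$n > 0$ be rational. A \textit{non-canonical center} of $(V, \frac{1}{n}\mcM)$
is the center on $V$ of an exceptional divisor $G$ with
$\ord_G \mcM > n a_V(G)$. The pair is \textit{canonical} if it has no such
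center.

\begin{Thm} \label{thm:standard}
The following assertions hold.
\begin{enumerate}
\item \textup{(Noether--Fano inequality, \cite[Theorem~4.2]{Cor95}.)}
A $3$-dimensional Mori fiber space $Z \to B$ carries a very ample linear
system $\mcH$ with the following property. Let $\psi \colon V \ratmap Z$ be a
birational map from a Fano $3$-fold of Picard number $1$, and let
$\mcM = \psi^{-1}_* \mcH \sim_{\mbQ} -nK_V$. If $(V, \frac{1}{n}\mcM)$ is
canonical, then $\psi$ is an isomorphism.
\item \textup{(See \cite[Chapter~6]{KSC}.)}
If a non-canonical center of $(V, \frac{1}{n}\mcM)$ contains a smooth point
$\msp$ of $V$, then $\mult_{\msp} \mcM > n$.
\item \textup{($4n^2$-inequality, \cite[Corollary~3.4]{Cor00}.)}
If $\mcM$ is movable and a smooth point $\msp$ is a non-canonical center, then
$\mult_{\msp} (M_1 \cdot M_2) > 4n^2$ for general $M_1, M_2 \in \mcM$.
\item \textup{(Inversion of adjunction, \cite[Theorem~5.50]{KM} applied to
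$(1-\varepsilon)\Delta$.)}
Let $T$ be a normal klt Cartier divisor on a normal $\mbQ$-Gorenstein variety
$V$ of any dimension, and let $\Delta$ be an effective $\mbQ$-Cartier
$\mbQ$-divisor not containing $T$. If $(T, \Delta|_T)$ is log canonical at a
point, then so is $(V, T + \Delta)$.
\end{enumerate}
\end{Thm}

\begin{Lem}[{cf.\ \cite[\S 5]{CPR}}] \label{lem:isolate}
Let $V$ be a Fano $3$-fold weighted complete intersection, $A$ the class of
$\mcO_V(1)$, and $\mcM \sim_{\mbQ} -nK_V$ a movable linear system. Suppose
that a smooth point $\msp$ is an isolated common zero on $V$ of some forms of
degree at most $l$, where $l (A \cdot K_V^2) \le 4$. Then $\msp$ is not a
non-canonical center of $(V, \frac{1}{n}\mcM)$.
\end{Lem}

\begin{proof}
For each irreducible curve $C$ through $\msp$, one of the forms does not
vanish on $C$, so $\mult_{\msp} C \le l (A \cdot C)$. Hence
$\mult_{\msp} (M_1 \cdot M_2) \le l n^2 (A \cdot K_V^2) \le 4n^2$.
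\end{proof}

\subsection{Degeneration to toric pairs}

Let $o$ be a point of a smooth variety $U$. Let $x_1, \dots, x_k$ be a regular
system of parameters at $o$, with positive rational weights. For a regular
function $g$, let $\ini g$ be the lowest weight part of its Taylor series. The
weight of $\ini g$ is the \textit{weighted order} of $g$. Let $N$ be either
$U$ or a normal hypersurface $(\phi = 0) \subset U$ through $o$. Accordingly,
let $N_0$ be $\mbA^k$ or $(\ini \phi = 0) \subset \mbA^k$.

Suppose that $\mbZ_r$ acts on $N$, fixing $o$ and freely elsewhere. Let $G$ be
a divisor over $V = N/\mbZ_r$ whose center is the image of $o$, and extend
$\ord_G$ to a valuation $\nu$ of $\mbC(N)$ with values in $\frac{1}{r}\mbZ$.
A function vanishing at $o$ has $\nu \ge 1/r$, and has $\nu \ge 1$ if it is
invariant.

\begin{Lem} \label{lem:degen}
Suppose that $N_0$ is normal and klt, that $\ini g$ is nonzero on $N_0$, and
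that $(N_0, \frac{1}{n} \dv (\ini g))$ is log canonical. Then
$\nu(g) \le n (a_V(G) + 1)$.
\end{Lem}

\begin{proof}
Scale the weights to be integers $w_i$. Substitute $\rho^{w_i} x_i$ for $x_i$
in $\phi$ and $g$, and divide each by the largest possible power of $\rho$.
We obtain a family of pairs over the $\rho$-line with central fiber
$(N_0, \frac{1}{n}\dv(\ini g))$. Over $\rho \ne 0$ it is a product with fiber
$(N, \frac{1}{n}\dv g)$. By Theorem~\ref{thm:standard}(4), the total pair is
log canonical near the origin of $N_0$, hence at a general point of the
section $x_1 = \dots = x_k = 0$. So $(N, \frac{1}{n}\dv g)$ is log canonical
at $o$. Since $N \to V$ is \'etale in codimension $1$, the log discrepancy of
$\nu$ on $N$ is $a_V(G) + 1$ (see the proof of \cite[Proposition~5.20]{KM}).
\end{proof}

Thus, to prove $\nu(f) \le n a_V(G)$, it suffices to find $g$ with
$\nu(g) \ge n$ such that Lemma~\ref{lem:degen} applies to $fg$. We do this
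twice.

\begin{Lem}[Kawamata \cite{Kaw}] \label{lem:quot}
Let $\msp \in V$ be a terminal point of type $\frac{1}{r}(1, d, r-d)$, and
give the orbifold coordinates $x_1, x_2, x_3$ the weights $1, d, r-d$. Let $M$
be a divisor whose equation $f$ in these coordinates has weighted order at
most $n$. Then no non-canonical center of $(V, \frac{1}{n}M)$ contains $\msp$.
\end{Lem}

\begin{proof}
Passing to a multiple of $M$, we may assume $n \in \mbZ$. The multiplicity of
$f$ is at most $n$ at the origin, and hence nearby. This excludes curves by
Theorem~\ref{thm:standard}(2). Let $G$ have center $\msp$. After a small
perturbation of the weights, $\ini f$ is a multiple of a monomial
$x_1^i x_2^j x_3^k$ with $i + dj + (r-d)k \le n$. Set
\[
g = (x_1^d x_3)^j (x_1^{r-d} x_2)^k (x_2 x_3)^{n-j-k}.
\]
This is a product of $n$ invariant monomials, so $\nu(g) \ge n$. As $\ini(fg)$
divides $(x_1 x_2 x_3)^n$, Lemma~\ref{lem:degen} applies to $fg$.
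\end{proof}

For the second application, let the parameters be $u, s, y, t$, with weights
$3, 3, 1, 2$. Let $\mbZ_2$ act by changing the signs of $u, s, y$, and suppose
that
\begin{equation} \label{eq:cA2}
\ini \phi = us + a_6(y,t), \qquad a_6(0,t) = t^3.
\end{equation}
For $f \in \mcO_{N,o}$, let $\omega(f)$ be the largest weighted order of a
lift of $f$ to $\mcO_{U,o}$. Since $\ini \phi$ is irreducible, $\omega$ is a
valuation with associated graded ring $\mbC[u,s,y,t]/(us + a_6)$.

\begin{Lem} \label{lem:cA2}
In this setting, let $n$ be a positive integer. Suppose that $\omega(f) \le n$
and $\nu(f) > n a_V(G)$. Then $\nu(y) = 1/2$, and $(s-u)/y$ restricts to a
nonconstant function on $G$.
\end{Lem}

\begin{proof}
Suppose that the conclusion fails. We first find
$\eta = y - \gamma (s - u)$, with $\gamma \in \mbC$, such that
\begin{equation} \label{eq:eta}
\nu(\eta^3 u) \ge 3 \quad \text{and} \quad \nu(\eta^3 s) \ge 3.
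\end{equation}
If $\nu(y) \ge 1$, take $\gamma = 0$. Otherwise $\nu(y) = 1/2$, and $(s-u)/y$
restricts to a constant $\kappa \in \mbC$ on $G$. If $\kappa \ne 0$, then
$\gamma = 1/\kappa$ gives $\nu(\eta) \ge 1$. Let $\kappa = 0$, so that
$\nu(s-u) > 1/2$. Every monomial of $\phi$ other than $us$ has ordinary degree
at least $3$, so $\nu(us) > 1$. Hence $\nu(u), \nu(s) > 1/2$. As $u/y$ and
$s/y$ are invariant, we get $\nu(u), \nu(s) \ge 3/2$, and $\gamma = 0$ works.

Lift $f$ so that $\ini f$ has weight $\omega(f)$ and has no term divisible by
$us$. Perturb the weights to
$(3 + \varepsilon', 3 - \varepsilon', 1 + \varepsilon, 2)$, where
$0 < \varepsilon' \ll \varepsilon \ll 1$. Then $N_0 = (us + t^3 = 0)$ is a klt
toric variety with toric boundary $\dv(yt)$. Moreover $\ini \eta = y$, and
$\ini f$ has a single term. By symmetry in $u$ and $s$, we may assume that it
is a multiple of $u^i y^j t^k$, where $3i + j + 2k \le n$. Set
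\[
g = (\eta^3 s)^i \, \eta^{2k} \, t^{n - 3i - k}.
\]
By \eqref{eq:eta}, $\nu(g) \ge 3i + k + (n - 3i - k) = n$. On $N_0$ the
function $\ini(fg)$ is a nonzero constant times $y^{3i+j+2k} t^n$, which
divides $(yt)^n$. Lemma~\ref{lem:degen} now gives $\nu(f) \le n a_V(G)$, a
contradiction.
\end{proof}

\section{Analysis of $X$ and $\hat{X}$} \label{sec:models}

Let $X$ be as in Theorem~\ref{mainthm}, with coordinates $x, y, z, t, v, w$ of
weights $1, 2, 3, 4, 7, 11$, and let $A$ be the class of $\mcO_X(1)$. We have
$-K_X = 2A$ and $A^3 = 1/11$, and $\Cl(X) = \mbZ A$ by quasismoothness
(see \cite[Theorem~3.2.4]{Dol}). Below, $a_6, b_2, c_6$ are forms in $y, t$ of
the indicated degrees with respect to $\wt(y,t) = (1,2)$.

\begin{Lem} \label{lem:eq}
In suitable coordinates, $X$ is defined by
\[
\begin{split}
\msF_1 &= -wx + a_6 + \lambda yzv + z^4 + yz^2 b_2, \\
\msF_2 &= wz + v^2 + yc_6 + g(x,y,z,t),
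\end{split}
\]
where $\lambda \in \mbC$, $g \in (x,z)^2$ and $a_6(0,t) = t^3$. The forms
$a_6$ and $yc_6$ vanish together only at $y = t = 0$. The only singular point
of $X$ is $\msp_w$. It has type $\frac{1}{11}(1,2,9)$, with orbifold
coordinates $y, t, v$.
\end{Lem}

\begin{proof}
Quasismoothness forces $wx, z^4$ to appear in $\msF_1$ and $wz, v^2$ to appear
in $\msF_2$, as one sees at $\msp_w$, $\msp_z$ and $\msp_v$. Change $z$ so
that $wz$ is the only term of $\msF_2$ involving $w$. Next absorb into $w$ the
terms of $\msF_1$ divisible by $xv$, then complete the square in $v$ in
$\msF_2$, and finally absorb into $w$ the remaining terms of $\msF_1$
divisible by $x$. Up to scaling, the equations now have the displayed shape.
Here $g \in (x,z)^2$ because $14$ is even.

Modulo $(x,z,v,w)^2$ the equations are $a_6$ and $yc_6$. At a nontrivial
common zero, their differentials would both annihilate the vector $(y, 2t)$,
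and so would be dependent. This contradicts quasismoothness. In particular
$t^3$ appears in $a_6$, and we rescale $t$. Thus $X$ misses $\msp_z$, $\msp_v$
and the $(y,t)$-line, and the last assertions follow.
\end{proof}

Set $x = 1$, eliminate $w$, and homogenize with a new variable $u$, using the
weights $\wt(u,y,z,t,v) = (1,1,1,2,3)$. The result is the hypersurface
$\hat{X} \subset \mbP(1,1,1,2,3)$ of degree $7$ defined by
\begin{equation} \label{eq:hatX}
\hat{\msF} = us + z a_6 + y c_6, \qquad
s := v(v + \lambda y z^2) + u z^5 + y z^3 b_2 + h(u,y,z,t),
\end{equation}
where $uh$ is the homogenization of $g(1,y,z,t)$ in degree $7$. A monomial
$x^i z^j y^k t^l$ of $g$ becomes $u^{(i+j)/2} z^j y^k t^l$, and
$3(i+j)/2 + k + 2l = 7 + i$. Hence
\begin{equation} \label{eq:h}
\text{$h$ has weighted order at least $4$ for $\wt(u,y,z,t) = (3,1,0,2)$.}
\end{equation}
Let $D = (x = 0) \subset X$ and $S = (u = 0) \subset \hat{X}$. By
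construction, the map
\[
\sigma = (x^3 : xy : z : x^2 t : x^2 v) \colon X \ratmap \hat{X}
\]
restricts to an isomorphism $X \setminus D \cong \hat{X} \setminus S$. Let $H$
be the class of $\mcO_{\hat{X}}(1)$, let $\msq = \msp_z \in \hat{X}$, and let
$\chi$ be the biregular involution $v \mapsto -v - \lambda yz^2$ of $\hat{X}$.
Note that
\begin{equation} \label{eq:linear}
\hat{\msF} \equiv u v^2 + \ell t^3 \pmod{(u,y,z)^2},
\end{equation}
where $\ell$ is the sum of $z$ and a linear form in $u, y$.

\begin{Lem} \label{lem:hatX}
The variety $\hat{X}$ is a Fano $3$-fold with $\Cl(\hat{X}) = \mbZ H$,
$-K_{\hat{X}} = H$ and $H^3 = 7/6$. Its singular points are $\msp_t$, $\msp_v$
and $\msq$, of types $\frac{1}{2}(1,1,1)$, $\frac{1}{3}(1,1,2)$ and $cE_6$.
\end{Lem}

\begin{proof}
The open set $\hat{X} \setminus S$ is smooth. At a point of $S$ where
$\hat{X}$ is not quasismooth, we have
$\partial \hat{\msF}/\partial z = a_6 = 0$. Hence $yc_6 = 0$ and $y = t = 0$,
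and then $\partial \hat{\msF}/\partial u = v^2 = 0$. So this point is $\msq$.
The types of $\msp_t$ and $\msp_v$ are read off from \eqref{eq:linear}.

For $z = 1$ and $\wt(u,y,t,v) = (6,3,4,3)$, we have
$\ini \hat{\msF} = u^2 + uv(v + \lambda y) + t^3$. A general hyperplane
section through $\msq$ therefore has initial form $u^2 + \alpha u v^2 + t^3$
with $\alpha \ne 0$, and is a Du Val point of type $E_6$. So $\msq$ is an
isolated $cE_6$ point, and it is terminal by Reid's criterion
\cite[\S 5.3]{KM}.

Finally, $\Cl(\hat{X} \setminus S) = \Cl(X \setminus D) = 0$. The divisor $S$
is prime because $a_6$ and $yc_6$ are coprime. Thus $S \sim H$ generates
$\Cl(\hat{X})$, and the rest follows by adjunction.
\end{proof}

Let $Y \to \hat{X}$ be the weighted blowup of $\msq$ with
$\wt(u,y,t,v) = (3,1,2,2)$. Set $z = 1$ and
$(u,y,t,v) = (e^3 u_1, e y_1, e^2 t_1, e^2 v_1)$. Then $Y$ is defined by
\begin{equation} \label{eq:Y}
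\begin{gathered}
u_1 s_1 + a_6(y_1,t_1) + e y_1 c_6(y_1,t_1) = 0, \\
s_1 := s/e^3 = u_1 + \lambda y_1 v_1 + y_1 b_2(y_1,t_1) + e (v_1^2 + h_1),
\end{gathered}
\end{equation}
where $h_1 = h/e^4$ is a polynomial by \eqref{eq:h}. The orbifold charts are
obtained by setting one of $u_1, y_1, t_1, v_1$ equal to $1$. The exceptional
divisor $(e = 0)$ is
\[
E = (u_1^2 + \lambda u_1 y_1 v_1 + u_1 y_1 b_2 + a_6 = 0) \subset \mbP(3,1,2,2).
\]
It is prime, because its equation reduces to $u_1^2 + t_1^3$ modulo $y_1$, and
$a_{\hat{X}}(E) = 8 - 6 - 1 = 1$. It meets the singular locus of
$\mbP(3,1,2,2)$ only at $\msr := \msp_{v_1}$.

\begin{Lem} \label{lem:Y}
The map $\sigma$ identifies $\ord_D$ with $\ord_E$, and $Y$ is smooth along
$E \setminus \{\msr\}$.
\end{Lem}

\begin{proof}
For $u_1 = 1$ and $e = x$, equation \eqref{eq:Y} is the result of eliminating
$w$ from $\msF_1 = \msF_2 = 0$ with $z = 1$. So $\sigma$ identifies the smooth
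open set $(z \ne 0) \subset X$ with $(u_1 \ne 0) \subset Y$, and $D$ with $E$
there. At a point of $E \setminus \{\msr\}$ with $u_1 = 0$ we have $a_6 = 0$,
hence $y_1 c_6 \ne 0$. Such a point lies in the chart $y_1 = 1$, and the
derivative of the equation with respect to $e$ is nonzero at it.
\end{proof}

\section{Exclusion for $X_{12,14} \subset \mbP(1,2,3,4,7,11)$} \label{sec:exclX}

\begin{Prop} \label{prop:X}
Let $\mcM \subset |nH|$ be a movable linear system on $\hat{X}$ with
$m := \ord_E \mcM \ge n$, and let $\mcM_X \sim_{\mbQ} -n' K_X$ be its
birational transform on $X$. Then $(X, \frac{1}{n'}\mcM_X)$ is canonical.
\end{Prop}

\begin{proof}
Let $f$ define a general member of $\mcM$. By Lemma~\ref{lem:Y}, its transform
on $X$ is defined by
\[
f_X = x^{-m} f(x^3, xy, z, x^2 t, x^2 v).
\]
Hence $2n' = 3n - m$.

\textit{The point $\msp_w$.}
Set $w = 1$ and $\wt(y,t,v) = (1,2,9)$. The equations of $X$ give
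$\ini x = a_6$ and $\ini z = -yc_6$. The five arguments of $f$ above then have
weighted orders $18, 7, 7, 14, 21$. So $x^m f_X$ has weighted order at least
$7n$, and its part of weight $7n$ is
\[
f(0, a_6 y, -y c_6, a_6^2 t, a_6^2 v).
\]
This is nonzero, because the arguments parametrize a dense subset of the
affine cone over $S$, and $f|_S \ne 0$. Thus $f_X$ has weighted order
$7n - 6m$, which is at most $n'$ since $m \ge n$. By Lemma~\ref{lem:quot}, no
non-canonical center contains $\msp_w$.

\textit{Curves.}
A curve $C$ that is a non-canonical center now lies in the smooth locus, so
$(A \cdot C) \ge 1$. This gives the contradiction
\[
n'^2 < (\mult_C \mcM_X)^2 (A \cdot C) \le (A \cdot \mcM_X^2) = 4n'^2/11.
\]

\textit{Smooth points.}
A point $\msp \ne \msp_w$ of $X$ falls under one of the rows below. For
suitable constants $\alpha_i$, the forms in that row vanish at $\msp$ and have
finitely many common zeros on $X$.
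\[
\begin{array}{l|l}
x \ne 0 & y - \alpha_1 x^2,\ z - \alpha_2 x^3,\ t - \alpha_3 x^4,\
v - \alpha_4 x^7,\ w - \alpha_5 x^{11} \\
x = 0,\ yz \ne 0 & x,\ t - \alpha_1 y^2,\ z^2 - \alpha_2 y^3,\
v - \alpha_3 y^2 z,\ w - \alpha_4 y^4 z \\
x = y = 0 & x,\ y,\ v - \alpha_1 zt,\ w - \alpha_2 z t^2 \\
x = z = 0 & x,\ z,\ w - \alpha_1 y^2 v
\end{array}
\]
In the third row we use the equation $z^4 + t^3 = 0$, and $zt \ne 0$ at
$\msp$. In the fourth we use $a_6 = v^2 + yc_6 = 0$, and $yv \ne 0$ at $\msp$.
All these forms have degree at most $11$, and $11 (A \cdot K_X^2) = 4$. So
Lemma~\ref{lem:isolate} excludes $\msp$.
\end{proof}

\section{Exclusion for $\hat{X}_7 \subset \mbP(1,1,1,2,3)$} \label{sec:exclhatX}

In this section $\mcM \subset |nH|$ is a movable linear system on $\hat{X}$,
and $M = (f = 0)$ is a general member. In particular $f|_S \ne 0$.

\subsection{Centers other than $\msq$}

Let $L = (u = y = z = 0) \subset \hat{X}$. This curve joins $\msp_t$ and
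$\msp_v$, and $(H \cdot L) = 1/6$. For $\xi = (u_0 : y_0 : z_0) \in \mbP^2$,
the substitution $(u,y,z) = (u_0 \rho, y_0 \rho, z_0 \rho)$ defines a plane
$\mbP(1,2,3)$ with coordinates $\rho, t, v$. It meets $\hat{X}$ in
$L + \Phi_{\xi}$, where by \eqref{eq:linear}
\[
\Phi_{\xi} = (u_0 v^2 + \ell(\xi) t^3 + \rho(\cdots) = 0),
\qquad (H \cdot \Phi_{\xi}) = 1.
\]
The plane is not contained in $\hat{X}$, since $\Cl(\hat{X}) = \mbZ H$. The
curves $\Phi_{\xi}$ cover $\hat{X} \setminus L$ and are disjoint there.

\begin{Prop} \label{prop:away}
The pair $(\hat{X}, \frac{1}{n}\mcM)$ has no non-canonical center except
possibly the point $\msq$.
\end{Prop}

\begin{proof}
\textit{The quotient points.}
For a general solution $(y_0,z_0,t_0)$ of $za_6 + yc_6 = 0$, the polynomial
$f(0, y_0 \rho, z_0 \rho, t_0 \rho^2, 1)$ in $\rho$ is nonzero and has degree
at most $n$. So $f$ has weighted order at most $n$ at $\msp_v$, for
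$\wt(y,z,t) = (1,1,2)$.

For general $\xi$ on the line $\ell = 0$, the curve $\Phi_{\xi}$ has no
component in $M$, and it has multiplicity $2$ at the origin of the orbifold
chart $t = 1$. If $\mu$ is the multiplicity of $f$ there, then
$n = (M \cdot \Phi_{\xi}) \ge \frac{1}{2} \cdot 2\mu = \mu$. By
Lemma~\ref{lem:quot}, no non-canonical center contains $\msp_v$ or $\msp_t$.

\textit{Smooth points.}
A point outside $L$ is cut out by forms of degree at most $3$, and
$3H^3 < 4$. So Lemma~\ref{lem:isolate} excludes the smooth points outside $L$.

Let $T \in |H|$ be defined by any linear form outside the span of $u$ and
$\ell$. By \eqref{eq:linear}, $T$ is quasismooth along $L$. Near $L$, write
$M|_T = kL + R$, where $R$ is effective and does not contain $L$. A general
$\Phi_{\xi} \subset T$ meets $L$ transversally at a single smooth point. Hence
$k \le (M \cdot \Phi_{\xi}) = n$. Since $H|_T \sim L + \Phi_{\xi}$, we also
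have $L^2 = \frac{1}{6} - 1$ on $T$. Therefore
\begin{equation} \label{eq:RL}
(R \cdot L) = \frac{n}{6} + \frac{5k}{6} \le n.
\end{equation}
Let $\msp \in L \setminus \{\msp_t, \msp_v\}$. By \eqref{eq:RL} and
Theorem~\ref{thm:standard}(4), the pair $(T, L + \frac{1}{n}R)$ is log
canonical at $\msp$. So is $(T, \frac{1}{n}M|_T)$, because $k \le n$, and
hence so is $(\hat{X}, T + \frac{1}{n}M)$. As $\ord_G T \ge 1$ for each
divisor $G$ with center $\msp$, this point is not a non-canonical center.

\textit{Curves.}
Suppose that a curve $C$ is a non-canonical center. Then $\mult_C \mcM > n$,
and $C$ avoids $\msp_t$ and $\msp_v$. A component of any $\Phi_{\xi}$ through
a general point of $C$ has degree at most $1$, so it is a base curve of
$\mcM$. There are only finitely many base curves, so $C$ is itself a component
of some $\Phi_{\xi}$. If $u_0 = 0$, the equation of $\Phi_{\xi}$ does not
involve $v$, and all its components contain $\msp_v$. Thus $u_0 \ne 0$, and we
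can choose $T$ as above containing $\Phi_{\xi}$. The curves $C$ and $L$ meet
in the plane $\mbP(1,2,3)$, necessarily at a smooth point of $T$. Then
$(R \cdot L) \ge \mult_C \mcM > n$, contrary to \eqref{eq:RL}.
\end{proof}

\subsection{The $cE_6$ point} \label{sec:atq}

We first treat the divisors that Lemma~\ref{lem:cA2} will leave over. All
local functions at $\msq$ are taken in the chart $z = 1$.

\begin{Lem} \label{lem:horizontal}
Let $G$ be a divisor with center $\msq$ such that $\ord_G y = 1$,
$\ord_G t \ge 2$ and $\ord_G u \ge 2$. Suppose that $v/y$ restricts to a
nonconstant function on $G$. Then $\ord_G M \le n a_{\hat{X}}(G)$.
\end{Lem}

\begin{proof}
Set $t = y^2 \tau$, $v = y\theta$, $u = y^2 u_2$, $s = y^2 s_2$ and
$\delta = \theta(\theta + \lambda)$. By \eqref{eq:h}, $s_2$ is a polynomial in
$y, \tau, \theta, u_2$ congruent to $u_2 + \delta$ modulo $y$. Consider the
birational model
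\[
W = \bigl( u_2 s_2 + y^2 a_6(1,\tau) + y^3 c_6(1,\tau) = 0,\ \delta \ne 0 \bigr)
\subset \mbA^4_{y,\tau,\theta,u_2}.
\]
The divisor $(y = 0)$ on $W$ is the disjoint union of $(y = u_2 = 0)$ and
$(y = s_2 = 0)$. The center $\Gamma$ of $G$ on $W$ lies in one of them, say
$F$, and $\theta$ is nonconstant on $\Gamma$. Along $F$ the variety $W$ is
smooth, with local coordinates $y, \tau, \theta$. The form
$dy \wedge dt \wedge dv / (\partial \hat{\msF}/\partial u)$ vanishes on $F$ to
order $3 - 2$, so $a_{\hat{X}}(F) = 1$. In the expansion in powers of $y$
along $F$, one of $u, s$ has leading term $\pm \delta y^2$, and the other has
leading term $\mp a_6(1,\tau) \delta^{-1} y^4$.

Use \eqref{eq:hatX} to eliminate first $v^2$ and then $us$. This writes $f$ on
$\hat{X}$ as a linear combination of distinct monomials
\[
u^i y^j z^k t^l v^{\epsilon}, \qquad s^i y^j z^k t^l v^{\epsilon}
\qquad (\epsilon = 0, 1)
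\]
of degree $n$, where $\deg s = 6$. Their leading terms along $F$ cannot
cancel. Indeed, the functions $\delta^i \theta^{\epsilon}$, with $i \in \mbZ$
and $\epsilon = 0,1$, are linearly independent over $\mbC[\tau]$, and the
order and degree of a monomial determine $j$ and $k$ from the other exponents.

So $\ord_F f$ is the least order of a monomial that occurs. Since
$f|_S \ne 0$, one of these monomials does not involve $u$, and its order is at
most its degree. Hence $\ord_F f \le n$. Furthermore, the leading coefficient
of each monomial has $\tau$-degree at most the order of that monomial. Thus,
if $M_W$ is the proper transform of $M$, then $M_W|_F$ is defined by a nonzero
polynomial in $\tau$ of degree at most $n$, with coefficients in
$\mbC(\theta)$.

If $\Gamma = F$, then $G = F$ and we are done. Otherwise $\Gamma$ is a curve
dominating the $\theta$-line, so $\mult_{\Gamma} M_W \le n$. By
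Theorem~\ref{thm:standard}(2),
\[
\ord_G M = \ord_G M_W + \ord_F f \cdot \ord_G F
\le n a_W(G) + n \ord_G F = n a_{\hat{X}}(G). \qedhere
\]
\end{proof}

\begin{Prop} \label{prop:q}
Set $m = \ord_E \mcM$ and $m' = \ord_E \chi^* \mcM$. If $m' \le m \le n$, then
$\msq$ is not a non-canonical center of $(\hat{X}, \frac{1}{n}\mcM)$.
\end{Prop}

\begin{proof}
Suppose that $G$ has center $\msq$ and $\ord_G M > n a_{\hat{X}}(G)$. Let
$M_Y$ be the proper transform of $M$ on $Y$. Since $m \le n$, the divisor $G$
is exceptional over $Y$, and
\begin{equation} \label{eq:ncY}
\ord_G M_Y > n a_Y(G).
\end{equation}
As the equation of $E$ is irreducible, $M_Y|_E$ is cut out by a form
$f_m(u_1,y_1,t_1,v_1)$ of degree $m$.

\textit{Step 1: the center of $G$ on $Y$ is $\msr$.}
Let $\msp \in E \setminus \{\msr\}$, a smooth point of $Y$ by
Lemma~\ref{lem:Y}. The forms $y_1^2, t_1, v_1$ define a finite morphism
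$E \to \mbP^2$. The pullback $Q$ of a general line through the image of $\msp$
has no component in $M_Y$. By B\'ezout's theorem in $\mbP(3,1,2,2)$,
\[
\mult_{\msp} M_Y \le (M_Y \cdot Q)
= \frac{m \cdot 2 \cdot 6}{3 \cdot 2 \cdot 2} = m \le n.
\]
By Theorem~\ref{thm:standard}(2), the center of $G$ does not contain $\msp$.

\textit{Step 2: the weighted order at $\msr$.}
Let $N$ be the hypersurface \eqref{eq:Y} with $v_1 = 1$, so that
$Y = N/\mbZ_2$ near $\msr$. We have
\begin{equation} \label{eq:e}
e(1 + h_1) = s_1 - u_1 - \lambda y_1 - y_1 b_2(y_1,t_1).
\end{equation}
Thus $u_1, s_1, y_1, t_1$ is a regular system of parameters at the origin of
the ambient $\mbA^4$. Give them the weights $3,3,1,2$. Then we are in the
setting \eqref{eq:cA2}, and $\omega(h_1) \ge 4$ by \eqref{eq:h}. The divisor
$M_Y$ is defined by $\tilde{f} = f/e^m$. We claim that
$\omega(\tilde{f}) \le m$.

Suppose that $\lambda = 0$. Restriction to $e = 0$ replaces $s_1$ by the form
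$u_1 + y_1 b_2$ of weight $3$, so it does not decrease weighted orders. It
sends $\tilde{f}$ to the nonzero element $f_m(u_1,y_1,t_1,1)$ of the graded
ring $\mbC[u_1,y_1,t_1]/(u_1^2 + u_1 y_1 b_2 + a_6)$. All terms of this
element have weight at most $m$, and the claim follows.

Suppose that $\lambda \ne 0$. By \eqref{eq:e}, $\omega(e) = 1$ and
$\omega(e + \lambda y_1) \ge 3$. Since $\chi^* v = -e(e + \lambda y_1)$, the
valuation $\omega \circ \chi^*$ of $\mbC(\hat{X})$ takes the values $6, 2, 4$
on $u, y, t$, and a value at least $4$ on $v$. Its center on $Y$ therefore
lies in $E$, in the chart $y_1 \ne 0$. The functions $u/y^3 = u_1/y_1^3$ and
$t/y^2 = t_1/y_1^2$ have algebraically independent residues, as one sees in
the graded ring of $\omega$. So the center is $E$ itself, and
$\omega \circ \chi^* = 2 \ord_E$. It follows that
$\omega(\tilde{f}) = 2m' - m \le m$, as claimed.

\textit{Step 3: conclusion.}
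Extend $\ord_G$ to a valuation $\nu$ of $\mbC(N)$. By \eqref{eq:ncY} and
Step~2, Lemma~\ref{lem:cA2} applies to $\tilde{f}$. So $\nu(y_1) = 1/2$, and
$(s_1 - u_1)/y_1$ is nonconstant on $G$. By \eqref{eq:e}, the function
$e/y_1 = v/y$ is also nonconstant on $G$, and in particular $\nu(e) = 1/2$.
Hence
\[
\nu(y) = \nu(e y_1) = 1, \qquad \nu(t) = \nu(e^2 t_1) \ge 2, \qquad
\nu(u) = \nu(e^3 u_1) \ge 2.
\]
Lemma~\ref{lem:horizontal} now contradicts the choice of $G$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}} \label{sec:proof}

The map $\sigma$ and Lemma~\ref{lem:hatX} give the first assertion. Let
$Z \to B$ be a Mori fiber space and $\psi \colon \hat{X} \ratmap Z$ a
birational map. Take $\mcH$ as in Theorem~\ref{thm:standard}(1), and let
$\mcM = \psi^{-1}_* \mcH \subset |nH|$. Replacing $\psi$ by $\psi \circ \chi$
if necessary, we may assume that $\ord_E \chi^* \mcM \le \ord_E \mcM$.

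If $\ord_E \mcM \le n$, then $(\hat{X}, \frac{1}{n}\mcM)$ is canonical by
Propositions~\ref{prop:away} and \ref{prop:q}, so $\psi$ is an isomorphism. If
$\ord_E \mcM > n$, then the corresponding pair on $X$ is canonical by
Proposition~\ref{prop:X}, so $\psi \circ \sigma$ is an isomorphism. Thus $Z$
is isomorphic to $\hat{X}$ or to $X$. Both have Picard number $1$, so $B$ is a
point and $X$ is birationally solid. Neither is isomorphic to $\mbP^3$, so $X$
is irrational. \qed

\end{document}
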